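\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Counting assembly modes of spherical and hyperbolic linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a linkage with $L$ loops and revolute joints, on the sphere or in
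the hyperbolic plane, has at most $\frac{2^L}{L+1}\binom{2L}{L}$ isolated
assembly modes. We also construct hyperbolic linkages with $8^{L-o(L)}$ real
ones. The maximal number of complex modes on the sphere and the maximal number
of real modes in the hyperbolic plane therefore both have growth rate~$8$. The
proofs move the joints to infinity, where assembly modes become points of a
Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{linkage} consists of rigid links connected by revolute joints. Suppose
that the joints remove exactly as many degrees of freedom as the links have
relative to each other. Then a general linkage can be put together in finitely
many ways, called its \emph{assembly modes}. Finding them is a basic task of
kinematics, since the position analysis of a mechanism takes this form once the
driven joints are locked. The size of a linkage is measured by its number~$L$ of
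independent loops, and one asks how many assembly modes are possible for a
given~$L$.

In the Euclidean plane there are at most $\binom{2L}{L}$ of them,
see~\cite{Wampler2001}. On the sphere, Wampler~\cite{Wampler2004} solved all
linkages with up to three loops; the maximal numbers of complex modes are $2$,
$8$ and~$32$. For arbitrary~$L$, to our knowledge, not even the exponential
growth rate of the maximum has been determined. The closest work concerns Laman
graphs, whose realizations were bounded by Borcea and
Streinu~\cite{Borcea2004}. Gallet, Grasegger and Schicho~\cite{Gallet2020}
compute the number of spherical realizations of a given graph, and Dewar and
Grasegger~\cite{Dewar2023} show that it is at least the planar one. The best
upper bound on the sphere, for graphs with $n$ vertices, has base
$\sqrt{12}\approx3.4641$ and is due to Bartzos, Emiris and
Tzamos~\cite{Bartzos2023}; see also~\cite{Grasegger2025}. Bracing the links by
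triangles turns a linkage into a graph with $3L$ vertices and multiplies the
count by~$2^{2L-2}$, so this bound yields $O(10.4^L)$ assembly modes. In the
other direction, gluing three-loop linkages along a link yields
$\Omega(3.17^L)$. In this paper we close the gap between these two bases.

\textbf{Our result.}
Let $M(L)$ be the largest number of isolated complex assembly modes of a
spherical linkage with $L$ loops. Let $M_{\HH}(L)$ be the largest number of
isolated real assembly modes of such a linkage in the hyperbolic plane. Precise
definitions are in Section~\ref{modes}.

\begin{theorem}\label{theorem:main}
For every $L\geq1$ we have
\[
 M_{\HH}(L)\;\leq\;M(L)\;\leq\;\frac{2^L}{L+1}\binom{2L}{L}\;<\;8^L .
\]
There is a constant $C$ such that, for all large~$L$,
\[
 M_{\HH}(L)\;\geq\;8^L\exp\bigl(-CL^{3/5}\log L\bigr).
\]
In particular, $M(L)^{1/L}$ and $M_{\HH}(L)^{1/L}$ both converge to~$8$.
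\end{theorem}

Thus hyperbolic linkages can have exponentially more real modes than any
Euclidean linkage with as many loops has complex ones. The theorem does not
determine the exact maxima, nor the growth rate for \emph{real} modes on the
sphere. It also leaves open the growth rate for arbitrary Laman graphs.

As in~\cite{Gallet2020}, we use the isomorphism $\SO_3(\C)\cong\PGL_2(\C)$ to
write the count as an intersection number. In our setting a joint is a line
in~$\p^3$, as in the classical kinematic mapping~\cite{Bottema1979}. The count
does not change when these lines become tangent to the quadric of singular
matrices. Joints then become horocycles, represented by null vectors as in
Penner's work~\cite{Penner1987}, and the equations split into $2^L$ linear
sections of a Grassmannian. We construct real points of these sections by a
sequence of degenerations, in the spirit of Sottile's real Schubert
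calculus~\cite{Sottile1999}.

\textbf{Structure of the paper.}
Section~\ref{modes} states the problem. Section~\ref{translation} rewrites
assembly modes as intersection points and, for joints at infinity, as points of
a Grassmannian. Section~\ref{background} recalls the classical results we need.
Sections~\ref{upper} and~\ref{lower} prove the two bounds.
Section~\ref{data} compares them with the known small cases.

\section{Assembly modes of linkages}
\label{modes}

On a surface of constant curvature, a link has three degrees of freedom and a
joint removes two. For a set~$V$ of links and a set~$E$ of joints we therefore
require $3(|V|-1)=2|E|$. With $L=|E|-|V|+1$, this leads to the following notion.

\begin{definition}
A \emph{linkage graph with $L$ loops} is a connected multigraph $G=(V,E)$ with
$2L+1$ vertices and $3L$ edges, in which no edge joins a vertex to itself. An
edge is a pair $\{h,h'\}$ of \emph{half-edges}, and $v(h)$ denotes the vertex
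of~$h$. We fix a vertex~$v_0$ and, for each edge, an order of its half-edges.
\end{definition}

We treat the sphere and the hyperbolic plane together. The determinant is a
nondegenerate quadratic form on the space of traceless complex $2\times2$
matrices, and $\PGL_2(\C)$ acts on this space by conjugation as~$\SO_3(\C)$. For
$\delta\in\C$ we set
\[
 \Sigma_\delta:=\{p\neq0 \,:\, \operatorname{tr}p=0,\ \det p=\delta\}.
\]
Each $\Sigma_\delta$ is a single orbit, and $\Sigma_1$ is the complex sphere. In
the coordinates
\begin{equation}\label{eq:coordinates}
 p=\begin{pmatrix} r & s+t\\ s-t & -r\end{pmatrix},
 \qquad \det p=t^2-r^2-s^2,
\end{equation}
the real points of~$\Sigma_1$ with $t>0$ form the hyperbolic plane~$\HH^2$. Its
group of direct isometries is~$\PSL_2(\R)$.

\begin{definition}
A \emph{shape} of~$G$ in~$\Sigma_\delta$ assigns a point $p_h\in\Sigma_\delta$
to every half-edge~$h$. An \emph{assembly mode} of the shape is a tuple
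$(g_v)\in\PGL_2(\C)^V$ with $g_{v_0}=1$ such that
\begin{equation}\label{eq:joint}
 g_{v(h)}\,p_h\,g_{v(h)}^{-1}=g_{v(h')}\,p_{h'}\,g_{v(h')}^{-1}
 \quad\text{for every edge }\{h,h'\}.
\end{equation}
It is \emph{isolated} if it is an isolated complex solution of these equations.
For a shape in~$\HH^2$, it is \emph{real} if all $g_v$ lie in~$\PSL_2(\R)$.
\end{definition}

Here $p_h$ is the position of a joint in the frame of the link~$v(h)$, and $g_v$
is the placement of the link~$v$. A joint shared by $k$ links is covered as
well: it amounts to $k-1$ joints at coinciding positions.

The number $M(L)$ is the maximal number of isolated assembly modes, over all
linkage graphs with $L$ loops and all shapes in~$\Sigma_1$. The number
$M_{\HH}(L)$ is defined in the same way for real modes of shapes in~$\HH^2$.
Clearly $M_{\HH}(L)\leq M(L)$.

\textbf{Goal.} Determine the exponential growth rates of $M(L)$
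and~$M_{\HH}(L)$.

We reach this goal by comparing shapes in~$\Sigma_1$ with shapes in the null
cone~$\Sigma_0$, whose joints we think of as lying at infinity.

\section{Assembly modes as points on a Grassmannian}
\label{translation}

Let $\p^3$ be the projective space of complex $2\times2$ matrices and let
$Q\subset\p^3$ be the quadric of singular matrices, so that
$\PGL_2(\C)=\p^3\setminus Q$. The group $\PGL_2(\C)^2$ acts on~$\p^3$ by
$(A,B)\cdot\gamma=A\gamma B^{-1}$. Its orbits are $Q$ and the complement of~$Q$.

\begin{lemma}\label{lemma:line}
For $p,p'\in\Sigma_\delta$, the set
$\ell(p,p'):=\{\gamma\in\p^3 : p\gamma=\gamma p'\}$ is a line not contained
in~$Q$. Moreover, $(A,B)\cdot\ell(p,p')=\ell(ApA^{-1},Bp'B^{-1})$.
\end{lemma}
\begin{proof}
The second statement is immediate, and it reduces the first one to the case
$p=p'$. Since $p$ is not scalar, the matrices commuting with it are spanned by
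$1$ and~$p$.
\end{proof}

To a tuple $(g_v)$ with $g_{v_0}=1$ we associate the relative motions
$\gamma_e:=g_{v(h)}^{-1}g_{v(h')}$ along the edges $e=\{h,h'\}$. Since $G$ is
connected, this identifies $\PGL_2(\C)^{2L}$ with the closed subvariety
$X^\circ\subset\PGL_2(\C)^E$ on which the motions compose to the identity along
every cycle. So $X^\circ$ is smooth and irreducible of dimension~$6L$.
By~\eqref{eq:joint}, the assembly modes of a shape~$p$ are the points of
\begin{equation}\label{eq:intersection}
 X^\circ\cap\Lambda(p),\qquad\text{where}\quad
 \Lambda(p):=\prod_{\{h,h'\}\in E}\ell(p_h,p_{h'})\subset(\p^3)^E .
\end{equation}
The codimension of~$\Lambda(p)$ is $2|E|=6L$.

We now turn to $\delta=0$. For a nonzero column vector $a=(a_1,a_2)^t$ we set
\[
 \nu(a):=\begin{pmatrix}-a_1a_2&a_1^2\\-a_2^2&a_1a_2\end{pmatrix}.
\]
This is the matrix of the map $y\mapsto\det(a,y)\,a$, so
$g\,\nu(a)\,g^{-1}=\nu(ga)$ for $g\in\SL_2(\C)$. Every element of~$\Sigma_0$
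equals $\nu(a)$ for a vector~$a$ that is unique up to sign.

Given nonzero vectors $a=(a_h)$ indexed by the half-edges, we define
\[
 S(a):=\bigl\{(g_v)\in\SL_2(\C)^V : g_{v_0}=1,\
 g_{v(h)}a_h=g_{v(h')}a_{h'}\text{ for all }\{h,h'\}\in E\bigr\}.
\]
Fix a spanning tree of~$G$. For a choice $\varepsilon\in\{\pm1\}^L$ of signs on
the $L$ edges outside the tree, let $a^\varepsilon$ be obtained from~$a$ by
multiplying $a_{h'}$ by~$\varepsilon_e$ for each such edge $e=\{h,h'\}$.

\begin{lemma}\label{lemma:signs}
The assembly modes of the shape $(\nu(a_h))$ are in bijection with the disjoint
union of the $2^L$ sets~$S(a^\varepsilon)$.
\end{lemma}
\begin{proof}
After lifting the $g_v$ to~$\SL_2(\C)$, Equation~\eqref{eq:joint} reads
$g_{v(h)}a_h=\pm g_{v(h')}a_{h'}$. Exactly one lift has $g_{v_0}=1$ and the
positive sign on all edges of the tree.
\end{proof}

The conditions that the edges impose on~$S(a)$ are linear, and they concern the
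two rows of the matrices separately. Let $W$ be the space of tuples
$(\xi_v)_{v\in V}$ of row vectors in~$\C^2$ such that
$\xi_{v(h)}a_h=\xi_{v(h')}a_{h'}$ for all edges. Each vertex defines a linear
form on~$\bigwedge^2W$, namely
$\omega_v(\xi\wedge\eta):=\det(\xi_v,\eta_v)$.

\begin{proposition}\label{proposition:grassmannian}
Suppose that $S(a)$ is finite and nonempty. Then $\dim W=L+2$, and $S(a)$ is in
bijection with the set of points of $\Gr(2,W)\subset\p(\bigwedge^2W)$ at which
the forms~$\omega_v$ are all equal and nonzero.
\end{proposition}
\begin{proof}
The space $W$ is cut out by $3L$ equations in dimension $4L+2$, so
$\dim W\geq L+2$. Taking $\xi_v$ and~$\eta_v$ as the rows of~$g_v$, we get
\[
 \{(\xi,\eta)\in W^2 : \omega_v(\xi\wedge\eta)=1\text{ for all }v\}
 \;\cong\;\SL_2(\C)\times S(a).
\]
This set has dimension~$3$ and is defined by $2L+1$ equations. Hence
$2\dim W-(2L+1)\leq3$, and so $\dim W=L+2$.

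Two linearly independent pairs have the same exterior product if and only if
they differ by an element of~$\SL_2(\C)$. Therefore $S(a)$ corresponds to the
decomposable elements of~$\bigwedge^2W$ on which every $\omega_v$ equals~$1$.
Each point described in the statement has exactly one such representative.
\end{proof}

\section{General translates and linear sections}
\label{background}

We collect here the three classical results that enter the upper bound. All
varieties are complex.

\begin{theorem}[Kleiman~\cite{Kleiman1974}]\label{theorem:kleiman}
Let a connected algebraic group act transitively on a variety~$O$, and let
$Y,Z\subset O$ be locally closed subvarieties. For a general group element~$g$,
the intersection $gY\cap Z$ is empty if $\dim Y+\dim Z<\dim O$, and it is
transversal if $Y$ and $Z$ are smooth.
\end{theorem}

\begin{theorem}[{Schubert, B\'ezout; \cite[Examples~14.7.11 and~12.3.1]{Fulton1998}}]
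\label{theorem:schubert}
In its Pl\"ucker embedding, $\Gr(2,\C^{L+2})$ has degree
$\frac{1}{L+1}\binom{2L}{L}$. Its intersection with any linear subspace has at
most this many isolated points.
\end{theorem}

\begin{theorem}[{\cite[Section~5.2]{Griffiths1978}}]\label{theorem:persistence}
Let $f_\tau$ be a continuous family of holomorphic maps from an open subset
of~$\C^k$ to~$\C^k$. If $f_0$ has an isolated zero, then any given neighborhood
of it contains a zero of~$f_\tau$ for all $\tau$ close enough to~$0$.
\end{theorem}

\section{The upper bound}
\label{upper}

Let $X$ be the closure of~$X^\circ$ in~$(\p^3)^E$. We denote by~$N(G)$ the
intersection number of~$X$ with a product of lines, one in each factor. The next
result shows that no assembly mode is lost when the joints move to infinity.

\begin{proposition}\label{proposition:invariance}
For every $\delta\in\C$, including $\delta=0$, a general shape of~$G$
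in~$\Sigma_\delta$ has exactly $N(G)$ assembly modes. Every shape has at most
$N(G)$ isolated ones.
\end{proposition}
\begin{proof}
The group $(\PGL_2(\C)^2)^E$ acts on~$(\p^3)^E$ with finitely many orbits,
namely
\[
 O_I=Q^I\times(\p^3\setminus Q)^{E\setminus I}\qquad\text{for }I\subseteq E.
\]
It also acts transitively on the shapes in~$\Sigma_\delta$. By
Lemma~\ref{lemma:line}, for a general shape~$p$ the variety~$\Lambda(p)$ is a
general translate of a fixed product of lines, none of which lies in~$Q$. Hence
$\Lambda(p)\cap O_I$ has dimension $|E|-|I|$, while $O_I$ has dimension
$3|E|-|I|$. The codimension is $6L$ in every orbit.

If $I\neq\emptyset$, then $X\cap O_I$ lies in $X\setminus X^\circ$ and has
dimension less than~$6L$. By Theorem~\ref{theorem:kleiman}, it does not
meet~$\Lambda(p)$. For $I=\emptyset$, the same theorem says that $X^\circ$ and
$\Lambda(p)$ meet transversally. So the set~\eqref{eq:intersection} has exactly
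$N(G)$ points.

The assembly modes of an arbitrary shape are locally cut out of~$X^\circ$ by
$6L$ equations that vary continuously with the shape. By
Theorem~\ref{theorem:persistence}, a nearby general shape has a mode close to
each isolated one. This proves the second statement.
\end{proof}

\begin{theorem}\label{theorem:upper}
For every linkage graph~$G$ with $L$ loops, $N(G)=2^Ld(G)$ for an integer
$d(G)\leq\frac{1}{L+1}\binom{2L}{L}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition:invariance} with $\delta=0$ and
Lemma~\ref{lemma:signs}, we have $N(G)=\sum_\varepsilon|S(a^\varepsilon)|$ for
general~$a$. The cardinality of~$S(a)$ takes a constant value~$d(G)$ on a dense
open set, and for general~$a$ all the $a^\varepsilon$ lie in this set. Hence
$N(G)=2^Ld(G)$.

If $d(G)>0$, then Proposition~\ref{proposition:grassmannian} identifies $S(a)$
with a finite open subset of a linear section of $\Gr(2,\C^{L+2})$. Its points
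are isolated in that section, so Theorem~\ref{theorem:schubert} applies.
\end{proof}

Together with Proposition~\ref{proposition:invariance}, this proves the first
part of Theorem~\ref{theorem:main}.

\section{The lower bound}
\label{lower}

We look for real vectors~$a$ such that all the sets~$S(a^\varepsilon)$ have many
real points. A link with three joints at infinity can be described by three
vectors with sum zero and prescribed determinant. We let these determinants tend
to zero one after the other. The systems that appear along the way are of the
following kind.

\begin{definition}
A \emph{network} consists of:
\begin{itemize}
 \item $n\geq1$ vertices, each with three ordered half-edges;
 \item three more half-edges, called \emph{ends}, which belong to no vertex;
 \item a partition of the $3n+3$ half-edges into \emph{blocks} of size at
 least~$2$;
 \item a nonzero real \emph{weight}~$\kappa_h$ for each half-edge.
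\end{itemize}
The network is \emph{basic} if $n=1$ and each block consists of one end and one
half-edge of the vertex.
\end{definition}

For a block~$B$, let $Z_B$ be the set of tuples $(x_h)_{h\in B}$ of nonzero
vectors in~$\R^2$ that span the same line and satisfy
$\sum_{h\in B}\kappa_hx_h=0$. We call this line the \emph{direction} of the
block. The set~$Z_B$ is a manifold of dimension~$|B|$, and it does not change
when the weights in~$B$ are multiplied by a common factor. The product
$Z=\prod_BZ_B$ has dimension $3n+3$.

\begin{definition}\label{definition:good}
Given a number $c_v>0$ for each vertex, a \emph{solution} of the network is a
point $x\in Z$ such that
\begin{equation}\label{eq:vertex}
 x_{h_1}+x_{h_2}+x_{h_3}=0,\qquad\det(x_{h_1},x_{h_2})=c_v
\end{equation}
for every vertex~$v$ with half-edges $h_1,h_2,h_3$. It is \emph{good} if:
\begin{enumerate}
 \item the $3n$ equations~\eqref{eq:vertex} have independent differentials
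 on~$Z$ at~$x$;
 \item distinct blocks have distinct directions;
 \item $\sum_{h\in J}\kappa_hx_h\neq0$ for every nonempty proper subset~$J$ of a
 block.
\end{enumerate}
Two solutions are \emph{equivalent} if they differ by an element
of~$\SL_2(\R)$.
\end{definition}

A basic network has a good solution for all weights and every $c_v>0$. Indeed,
$x_{h_1},x_{h_2},x_{h_3}$ are coordinates on~$Z$, and they are pairwise
independent at a solution.

\begin{definition}
Let $n\geq2$, and let $v$ be a vertex whose half-edges $h_1,h_2,h_3$ lie in three
distinct blocks $B_1,B_2,B_3$. Rescale the weights in~$B_i$ so that
$\kappa_{h_i}=-1$, and set $B_i':=B_i\setminus\{h_i\}$. A \emph{reduction}
at~$v$ is a network obtained by deleting $v$ with its half-edges, keeping the
remaining weights, and replacing $B_1,B_2,B_3$ in one of the following ways:
\begin{itemize}
 \item[($R_0$)] by the single block $B_1'\cup B_2'\cup B_3'$;
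 \item[($R_i$)] by the two blocks $B_i'$ and $B_j'\cup B_k'$, where
 $\{i,j,k\}=\{1,2,3\}$ and $|B_i|\geq3$.
\end{itemize}
If two half-edges of~$v$ lie in the same block, there is no reduction at~$v$.
\end{definition}

\begin{lemma}\label{lemma:lifting}
Fix $c_u$ for all $u\neq v$. For each reduction at~$v$, take a finite set of
pairwise inequivalent good solutions, and let $b$ be the total number of these
solutions. Then, for all small $c_v>0$, the network has at least $b$ pairwise
inequivalent good solutions.
\end{lemma}
\begin{proof}
Let $\widetilde Z$ be obtained from~$Z$ by replacing each factor~$Z_{B_i}$ with
the manifold of tuples $(x_h)_{h\in B_i'}$ of nonzero vectors that span the same
line. On~$\widetilde Z$ we define $\sigma_i:=\sum_{h\in B_i'}\kappa_hx_h$.
Setting $x_{h_i}=\sigma_i$ identifies $Z$ with the open subset of~$\widetilde Z$
where all three~$\sigma_i$ are nonzero. The equations at~$v$ become
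\begin{equation}\label{eq:sigma}
 \sigma_1+\sigma_2+\sigma_3=0,\qquad\det(\sigma_1,\sigma_2)=c_v .
\end{equation}
Locally we can write $\sigma_i=\rho_i\,(\cos\theta_i,\sin\theta_i)$, where
$\theta_i$ is the angle of the line spanned by the vectors indexed by~$B_i'$ and
$\rho_i\in\R$. The six functions $\rho_i,\theta_i$ are part of a coordinate
system on~$\widetilde Z$, also where some $\rho_i$ vanishes.

Let $y$ be one of the given solutions, and let $Z'\subset\widetilde Z$ be the
manifold associated with its reduction. We claim that, for $c_v=0$, the three
equations~\eqref{eq:sigma} have independent differentials at~$y$ and cut out
$Z'$ near~$y$.

For type~$R_0$, condition~(3) gives $\rho_i(y)\neq0$ for all~$i$. So the entries
of $\sigma_1,\sigma_2,\sigma_3$ are part of a coordinate system, and the
differentials are independent because $\sigma_1\neq0$. The equations say that
the three lines agree and that the sum vanishes. These are the conditions
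defining~$Z'$.

For type~$R_1$, we have $\rho_1(y)=0$, while $\rho_2(y)$ and $\rho_3(y)$ are
nonzero by~(3). So $\rho_1$ and the entries of $\sigma_2,\sigma_3$ are part of a
coordinate system. By~(2), the function $\det(\sigma_1,\sigma_2)$ is $\rho_1$
times a function that does not vanish at~$y$. After an invertible linear
combination, the equations thus read $\rho_1=0$ and $\sigma_2+\sigma_3=0$. These
have independent differentials and define~$Z'$. Types $R_2$ and $R_3$ follow by
symmetry, because $\det(\sigma_1,\sigma_2)$ is invariant under cyclic
permutations when the sum is zero. This proves the claim.

By~(1), the equations of the other vertices have independent differentials
on~$Z'$. So all $3n$ equations have independent differentials on~$\widetilde Z$
at~$y$. For small $c_v>0$, the implicit function theorem gives a point
$x(c_v)\in\widetilde Z$ that satisfies them and tends to~$y$ as $c_v\to0$.

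We check that $x(c_v)$ is a good solution. Since $c_v\neq0$, the
vectors~$\sigma_i$ are pairwise independent. Hence $x(c_v)\in Z$, and
$B_1,B_2,B_3$ have distinct directions. Condition~(1), the rest of~(2), and
condition~(3) for the other blocks hold by continuity. Let $J$ be a nonempty
proper subset of~$B_i$. Passing to the complement, we may assume
$J\subseteq B_i'$. If $J=B_i'$, the sum over~$J$ is $\sigma_i\neq0$. Otherwise
$J$ is a proper subset of a block of the reduction, and the sum is nonzero by
continuity.

Finally, we normalize all solutions by using $\SL_2(\R)$ to fix the vectors at
one vertex other than~$v$. The $b$ limit points~$y$ are then distinct, since the
vanishing of the~$\sigma_i(y)$ determines the type of the reduction. So the
points $x(c_v)$ are pairwise inequivalent for small~$c_v$.
\end{proof}

\begin{definition}
Let the vertices of a network be ordered as $v_1,\dotsc,v_n$. A \emph{history}
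is a sequence of reductions at $v_1,\dotsc,v_{n-1}$, in this order, that ends
with a basic network. The number of histories does not depend on the weights.
\end{definition}

The order is the same for all histories. This allows us to choose one set of
real parameters that works for all of them.

\begin{proposition}\label{proposition:histories}
Suppose that a network with $2L+1$ ordered vertices has $b\geq1$ histories and
that all its blocks have size~$2$. Then $M_{\HH}(L)\geq2^Lb$.
\end{proposition}
\begin{proof}
Consider first any finite family of networks on the same ordered vertices. We
claim that there are numbers $c_v>0$, common to the family, for which each
member has at least as many inequivalent good solutions as histories. This is
clear for $n=1$. For $n\geq2$, choose $c_{v_2},\dotsc,c_{v_n}$ by induction for
the family of all reductions at~$v_1$. Then take $c_{v_1}$ small and apply
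Lemma~\ref{lemma:lifting}.

Now consider the given network. A block is unchanged until one of its half-edges
is deleted. Since a history exists, no block consists of two ends or of two
half-edges of one vertex. The blocks without ends are therefore the $3L$ edges
of a multigraph~$G$ in which no edge joins a vertex to itself. Near a good
solution the solutions form a manifold of dimension~$3$, while each component
of~$G$ can be moved by its own copy of~$\SL_2(\R)$. So $G$ is connected, and it
is a linkage graph.

For each $\varepsilon\in\{\pm1\}^L$, choose weights such that an edge
$e=\{h,h'\}$ imposes $x_h=x_{h'}$ if it lies in the spanning tree, and
$x_h=\varepsilon_ex_{h'}$ otherwise. Apply the claim to these $2^L$ networks. At
a vertex~$v$ we set
\[
 a_{h_1}=(\sqrt{c_v},0)^t,\qquad a_{h_2}=(0,\sqrt{c_v})^t,\qquad
 a_{h_3}=-a_{h_1}-a_{h_2}.
\]
Then~\eqref{eq:vertex} says that $x_{h_i}=g_va_{h_i}$ for a unique
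$g_v\in\SL_2(\R)$, and the ends impose no condition on the~$g_v$. Thus every
$S(a^\varepsilon)$ has at least $b$ real points coming from good solutions.
Condition~(1) means that $Z$ is transversal to the manifold defined
by~\eqref{eq:vertex} in the space of all tuples~$(x_h)$. Equivalently, the $6L$
edge equations have independent differentials on~$\SL_2(\R)^V$. Their zero set
is invariant under~$\SL_2(\R)$, so their Jacobian is invertible on the slice
$g_{v_0}=1$. By Lemma~\ref{lemma:signs}, we obtain $2^Lb$ distinct assembly
modes of the shape $(\nu(a_h))$, all in $\PSL_2(\R)^V$.

It remains to bring the joints back from infinity. In the
coordinates~\eqref{eq:coordinates}, the matrix~$\nu(a)$ of a nonzero real vector
satisfies $t>0$ and $s-ir=(a_1+ia_2)^2/2$. So $a\mapsto(r,s)$ is a local
diffeomorphism. Let $p_h(\delta)$ have the same coordinates $r,s$ as~$\nu(a_h)$,
and $t=\sqrt{\delta+r^2+s^2}$. It depends smoothly on~$\delta$ near~$0$. For
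$\delta\geq0$ and $g_v\in\PSL_2(\R)$, both sides of~\eqref{eq:joint} have
determinant~$\delta$ and $t>0$. So~\eqref{eq:joint} holds as soon as the
coordinates $r$ and~$s$ agree.

At $\delta=0$, these $6L$ equations have invertible Jacobian at each of our
$2^Lb$ modes. Hence the modes persist for small $\delta>0$ as real solutions
with invertible Jacobian, and so they are isolated among the complex solutions.
Dividing all $p_h(\delta)$ by~$\sqrt\delta$ gives a shape in~$\HH^2$ with the
same assembly modes.
\end{proof}

We are left with a combinatorial task.

\begin{proposition}\label{proposition:construction}
For all large~$L$ there is a network with $2L+1$ ordered vertices and blocks of
size~$2$ that has at least $4^L\exp\bigl(-O(L^{3/5}\log L)\bigr)$ histories.
\end{proposition}
\begin{proof}
Set $K=\lceil L^{1/5}\rceil$, $m=2K^3$ and $T=L+3-K^3$. We create the vertices
in their order. Half-edges that have not yet been assigned to a vertex are
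called \emph{terminals}. We start with $m$ terminals, grouped into blocks of
size~$2$, and use two operations.
\begin{itemize}
 \item A \emph{join} turns two terminals $i,j$ into half-edges of a new vertex.
 Its third half-edge is new and forms a block with a new terminal~$k$.
 \item A \emph{split} turns one terminal~$i$ into a half-edge of a new vertex.
 Its other two half-edges are new, and each forms a block with a new terminal.
 We call these terminals $k$ and~$k'$.
\end{itemize}
A \emph{partial history} is a sequence of reductions at all vertices created so
far. Its \emph{state} is the resulting partition of the terminals.

Let $i\in A$ and $j\in B$, where $A\neq B$ are blocks of a state. After the join
of $i$ and~$j$, the partial history can be continued by replacing $A$ and~$B$
with
\begin{align*}
 &(A\cup B\cup\{k\})\setminus\{i,j\};\\
 &A\setminus\{i\}\ \text{ and }\ (B\cup\{k\})\setminus\{j\},
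   &&\text{if }|A|\geq3;\\
 &B\setminus\{j\}\ \text{ and }\ (A\cup\{k\})\setminus\{i\},
   &&\text{if }|B|\geq3.
\end{align*}
After the split of $i\in A$, it can be continued by replacing $A$ with
$(A\cup\{k,k'\})\setminus\{i\}$ or, if $|A|\geq3$, with $A\setminus\{i\}$ and
$\{k,k'\}$.

Write $[q]:=\sin(q\pi/K)/\sin(\pi/K)$. The addition formulas give
\begin{equation}\label{eq:sine}
 [\alpha+\beta]+[\alpha-1][\beta]+[\alpha][\beta-1]=[2]\,[\alpha]\,[\beta].
\end{equation}
The \emph{value} of a state is $\prod_B[\,|B|-1\,]$ if all its blocks have size
at most~$K$, and $0$ otherwise. Values are nonnegative. Let $\Phi$ be the sum of
the values of the states over all partial histories. Initially $\Phi=1$.

Consider a state of positive value, and a join of terminals in distinct blocks
of sizes $\alpha+1$ and $\beta+1$. The three terms on the left
of~\eqref{eq:sine} are the contributions of the new blocks in the three
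continuations. A continuation that is not allowed corresponds to a term
containing $[0]=0$. If the merged block has size larger than~$K$, then
$K\leq\alpha+\beta<2K$, so its actual contribution~$0$ is at
least~$[\alpha+\beta]$. Hence the values of the continuations add up to at least
$[2]$ times the value of the state. The same holds for a split, by the case
$\beta=1$ of~\eqref{eq:sine}.

Suppose that there are $m$ terminals. In a state of positive value, a uniformly
random pair of terminals lies in one block with probability at most
$(K-1)/(m-1)\leq K/m$. By averaging, some join multiplies $\Phi$ by at least
$[2](1-K/m)$. We perform this join and then any split, which restores the number
of terminals. After $T$ such rounds,
\[
 \Phi\geq\Bigl(4\cos^2(\pi/K)\,\bigl(1-\tfrac{1}{2K^2}\bigr)\Bigr)^{T}
 =4^L\exp\bigl(-O(L^{3/5})\bigr).
\]
Since $[q]\leq q$, every value is at most~$2^m$, and there are at most $m^m$
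states. So some state~$\mathcal{P}$ of positive value is reached by at least
\[
 \Phi/(2m)^m\geq4^L\exp\bigl(-O(L^{3/5}\log L)\bigr)
\]
partial histories. It has at least $m/K\geq3$ blocks.

We finish the network so that $\mathcal{P}$ can be reduced to a basic one. While
more than six terminals remain, we perform a join and follow one continuation,
chosen as follows. If some block has size at least~$3$, we join one of its
terminals with a terminal of another block, and we follow the continuation that
shrinks the first block. Otherwise there are at least four blocks, and we merge
two of them. At least three blocks remain in both cases. After $m-6$ joins the
state therefore consists of three pairs. We assign one terminal of each pair to
a last vertex and declare the other three terminals to be the ends.

The network has $2T+(m-6)+1=2L+1$ vertices, and all its blocks have size~$2$.
Every partial history with state~$\mathcal{P}$ extends to a history.
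\end{proof}

Propositions~\ref{proposition:histories} and~\ref{proposition:construction}
give the lower bound, and the proof of Theorem~\ref{theorem:main} is complete.

\section{Linkages with few loops}
\label{data}

Table~\ref{table:small} compares the upper bound with the maxima found
in~\cite{Wampler2004} and with the Euclidean bound. Our bound is attained for
one and two loops, but not for three.

\begin{table}[ht]
\caption{Numbers of complex assembly modes for small~$L$.}
\label{table:small}
\begin{tabular}{lrrrrr}
\toprule
$L$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$M(L)$ & 2 & 8 & 32 & & \\
Bound of Theorem~\ref{theorem:main} & 2 & 8 & 40 & 224 & 1344\\
Euclidean bound $\binom{2L}{L}$ & 2 & 6 & 20 & 70 & 252\\
\bottomrule
\end{tabular}
\end{table}

The three indecomposable spherical linkages with three loops have $16$, $24$
and~$32$ modes. All three numbers are divisible by~$2^3$, as
Theorem~\ref{theorem:upper} requires.

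\begin{remark}
Attach an end to each vertex of degree~$2$ of the triangle and of~$K_{2,3}$. The
first network has one history. The second has two if its vertices are ordered so
that their degrees in~$K_{2,3}$ read $2,3,2,2,3$. By
Proposition~\ref{proposition:histories} and the upper bound, $M_{\HH}(1)=2$ and
$M_{\HH}(2)=8$.
\end{remark}

\end{document}
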